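\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regularized Brascamp--Lieb inequalities and sections of $\ell_p$ balls]{A Regularized Brascamp--Lieb Inequality without Gaussians and the Maximal Sections of $\ell_p$ Balls in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

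\begin{abstract}
We find the $k$-dimensional subspaces $H\subset\R^n$ that maximize $\int_H f(x_1)\cdots f(x_n)\,dx$, for all $n$ and $k$, when $f$ is a non-increasing log-concave function of $|y|^p$ and $p$ exceeds an absolute constant. They are spanned by diagonals of blocks of nearly equal sizes. For such $p$, this solves the maximal section problem for the unit ball of $\ell_p^n$ in every dimension and codimension, with all equality cases. The answer was known for hyperplanes, for $k$ dividing $n$, and for the cube. The proof rests on a remainder term in the transport proof of the Brascamp--Lieb inequality, which we estimate at a maximizing subspace with constants independent of the dimension.
\end{abstract}
\maketitle

\section{Introduction}

The Brascamp--Lieb inequality entered convex geometry through Ball's work on sections of the cube, in the following form.

\begin{theorem}[Brascamp--Lieb \cite{BL}, Ball \cite{Ba89}]\label{thm:BL}
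Let $a_1,\dots,a_n\in\R^k\setminus\{0\}$ satisfy $\sum_i a_i\otimes a_i=I_k$, and set $c_i=|a_i|^2$. For non-negative $h_i\in L^1(\R)$,
\[
\int_{\R^k}\prod_i h_i(\langle a_i,x\rangle)^{c_i}\,dx\le\prod_i\Big(c_i^{-1/2}\int_\R h_i\Big)^{c_i}.
\]
\end{theorem}

Let $B_p^n$ be the unit ball of $\ell_p^n$. Its largest $k$-dimensional sections are the coordinate ones when $1\le p\le2$, by a theorem of Meyer and Pajor \cite{MP}. For $p>2$ the problem is much harder (see the survey \cite{NT}), and two methods have dominated it.

The first applies Theorem \ref{thm:BL} directly. For a $k$-dimensional subspace $H$ it gives
\[
\vol_k(B_p^n\cap H)\le (n/k)^{k(1/2-1/p)}\vol_k(B_p^k)
\]
(see \cite{Ba89,Bar01}), which is sharp when $k$ divides $n$.

The second uses the Fourier transform. With it, Ball \cite{Ba86,Ba89} found the maximal sections of the cube for $k\ge n/2$. For finite $p$, Eskenazis, Nayar and Tkocz \cite{ENT} showed that Ball's hyperplane $(1,1,0,\dots,0)^\perp$ stays maximal when $p\ge10^{15}$. Oleszkiewicz \cite{Ol} had shown that this fails in high dimension for $2<p<26.26\ldots$, and Brazitikos and Eskenazis \cite{BE} recently settled the hyperplane problem above his threshold.

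For the cube, the remaining dimensions were the subject of a folklore conjecture. It was proved for $k=2$ by Ivanov and Tsiutsiurupa \cite{IT}, and very recently in general by Vu Khac Ky \cite{Ky}. For $2<p<\infty$, we know of no published sharp bound when $k\le n-2$ and $k\nmid n$.

Our goal is to treat all $n$ and $k$ at once, through a regularized Brascamp--Lieb inequality. In the work of Ammari \cite{Am}, the inputs are more log-concave or more log-convex than a given Gaussian, and Gaussians still determine the constant. We impose a log-concavity condition that excludes Gaussians.

\begin{definition}
A function $f$ on $\R$ with $0<\int f<\infty$ is \emph{$p$-log-concave} if $f(y)=e^{-\Phi(|y|^p)}$, where $\Phi:[0,\infty)\to[0,\infty]$ is convex and $\Phi(0)=0$. It is \emph{regular} if $\Phi$ is $C^1$ and $\Phi'$ lies between two positive constants.

A $k$-dimensional subspace of $\R^n$ is \emph{balanced} if it is spanned by vectors $\sum_{i\in I_j}\pm e_i$, $1\le j\le k$, where the $I_j$ partition $\{1,\dots,n\}$ and their sizes differ by at most one.
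\end{definition}

Thus $e^{-|y|^p}$ is regular, and $\mathbf 1_{[-1,1]}$ is $p$-log-concave for every $p$. We write $M_r=\sqrt r\int_\R f^r$.

\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let $p\ge p_0$, let $f$ be $p$-log-concave, and let $n=mk+l$ with $m\ge1$ and $0\le l<k$. Then every $k$-dimensional subspace $H\subset\R^n$ satisfies
\begin{equation}\label{eq:main}
\int_H\prod_{i=1}^n f(x_i)\,dx\le M_m^{\,k-l}\,M_{m+1}^{\,l}.
\end{equation}
Equality holds if $H$ is balanced. If $f$ is regular, it holds only then.
\end{theorem}

\begin{corollary}\label{cor:lp}
For $p_0\le p<\infty$ and all $n,k,H$ as above,
\[
\vol_k(B_p^n\cap H)\le\big(m^{k-l}(m+1)^l\big)^{\frac12-\frac1p}\vol_k(B_p^k),
\]
with equality if and only if $H$ is balanced.
\end{corollary}

The essential point is that $p_0$ depends neither on $n$ nor on $k$. By \cite{Ol}, it cannot be smaller than $26.26$. Our $p_0$ comes from a compactness argument in bounded dimension and is not explicit, so we do not recover the range of \cite{BE} for hyperplanes. The proof does not use \cite{BE,ENT,Ky}. It yields the inequality for the cube as a special case, for which the priority belongs to \cite{Ky}.

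When $k\nmid n$, the bound of Theorem \ref{thm:BL} exceeds \eqref{eq:main} by a rounding error, which must be paid for by the Brascamp--Lieb deficit. The stability theorems of \cite{Am2,AF} bound this deficit for a fixed datum. We need a bound that is uniform in the datum and numerically large enough. We get it by keeping a remainder in Barthe's transport proof \cite{Bar98}. The remainder involves only two-dimensional marginals, and at a maximizing subspace these are controlled by variational conditions of the kind introduced for the cube in \cite{IT}. For $k>n/2$, neither this estimate nor Ball's Fourier argument suffices alone, but each one has a surplus where the other loses.

Section \ref{sec:rem} contains the inequality with remainder. Section \ref{sec:str} studies the structure of maximizers, and Section \ref{sec:opt} identifies them. Section \ref{sec:app} gives the applications. Two elementary lemmas are proved in the appendix.

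\section{Proof of a Brascamp--Lieb Inequality with Remainder}\label{sec:rem}

A \emph{datum} is a finite family $a=(a_1,\dots,a_n)$ spanning $\R^k$. It is \emph{geometric} if $\sum a_i\otimes a_i=I_k$. For a geometric datum of non-zero vectors, $\theta_{ij}$ denotes the angle between $a_i$ and $a_j$, and
\[
P_{ij}=\langle a_i,a_j\rangle,\qquad c_i=P_{ii},\qquad r_i=\frac1{c_i},\qquad b_{ij}=\frac{P_{ij}}{c_i},\qquad x_{ij}=b_{ij}^2 .
\]
Then $\sum_ic_i=k$, $\sum_jP_{ij}^2=c_i$ and $\sum_jx_{ij}=r_i$.

For $\ell=1,2$ let $\Theta_\ell(t)=\int_0^{t_+}(1-e^{-v})^\ell\,dv$. These functions are non-negative, non-decreasing and convex. For $d\in(0,\infty)^n$ put
\[
R(d)=\sum_{i,j}\Big[P_{ij}^2\,\Theta_1\Big(\log\frac{d_i}{d_j}\Big)+\frac{P_{ij}^4}{c_i}\,\Theta_2\Big(\log\frac{d_i}{d_j}\Big)\Big].
\]
Without $R$, the next lemma is the determinant inequality of Ball and Barthe. A different refinement of that inequality is given in \cite{BH}.

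\begin{lemma}\label{lem:det}
One has $\log\det\big(\sum_id_i\,a_i\otimes a_i\big)\ge\sum_ic_i\log d_i+R(d)$.
\end{lemma}

\begin{proof}
For $t>0$ let $y_j=(1-d_j/t)_+$ and $K=\sum_jy_j\,a_j\otimes a_j$. Then $0\le K<I$ and $\sum_i\min(d_i,t)\,a_i\otimes a_i=t(I-K)$. The function
\[
F(t)=\log\det\Big(\sum_i\min(d_i,t)\,a_i\otimes a_i\Big)-\sum_ic_i\log\min(d_i,t)
\]
is continuous and vanishes for small $t$. Away from the points $d_i$,
\[
tF'(t)=\sum_{i:\,d_i>t}\big\langle((I-K)^{-1}-I)a_i,a_i\big\rangle\ge\sum_{i:\,d_i>t}\langle(K+K^2)a_i,a_i\rangle .
\]
Here $\langle Ka_i,a_i\rangle=\sum_jP_{ij}^2y_j$, and $\langle K^2a_i,a_i\rangle\ge\langle Ka_i,a_i\rangle^2/c_i\ge\sum_jP_{ij}^4y_j^2/c_i$. It remains to integrate against $dt/t$.
\end{proof}

\begin{proposition}\label{prop:rem}
Let $h_i$ be positive continuous probability densities on $\R$. Let $z_i$ be the increasing map transporting $h_i$ to the standard Gaussian density $\gamma_1$, and let $d_i(x)=\sqrt{c_i}\,z_i'(\langle a_i,x\rangle)$. Then
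\[
\int_{\R^k}e^{R(d(x))}\prod_i\big(\sqrt{c_i}\,h_i(\langle a_i,x\rangle)\big)^{c_i}\,dx\le1 .
\]
\end{proposition}

\begin{proof}
As in \cite{Bar98}, set $T(x)=\sum_i\sqrt{c_i}\,z_i(\langle a_i,x\rangle)\,a_i$. Its differential $\sum d_i\,a_i\otimes a_i$ is positive definite, so $T$ is injective and $\int\gamma_k(T)\det DT\le1$. Since $|T|^2\le\sum c_iz_i^2$, we have $\gamma_k(T)\ge\prod\gamma_1(z_i)^{c_i}$. Now use Lemma \ref{lem:det} and $\gamma_1(z_i)z_i'=h_i$.
\end{proof}

Until the proof of Theorem \ref{thm:main}, we assume that $p\ge100$ and that $f=e^{-V}$ is regular. Then $V$ is even, convex and $C^1$, and for $y\ge0$ and $0\le\lambda\le1$,
\begin{equation}\label{eq:V}
V(\lambda y)\le\lambda^pV(y),\qquad V'(\lambda y)\le\lambda^{p-1}V'(y),\qquad yV'(y)\ge pV(y).
\end{equation}
Let $\mu_r$ be the probability density proportional to $f^r$, and let $u(r)=2\log M_r$. Integration by parts gives $\int ryV'\mu_r=1$ and $\int r^2yVV'\mu_r=1+\int rV\mu_r$. Hence $\int rV\mu_r\le1/p$ and $\int r^2V^2\mu_r\le2/p$. As $u'=1/r-2\int V\mu_r$ and $u''=-1/r^2+2\operatorname{Var}_{\mu_r}V$, we get
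\begin{equation}\label{eq:u}
\frac{1-2/p}{r}\le u'(r)\le\frac1r,\qquad -\frac1{r^2}\le u''(r)<0 .
\end{equation}

For any datum set
\[
W(a)=\det\Big(\sum_ia_i\otimes a_i\Big)\Big(\int_{\R^k}\prod_if(\langle a_i,x\rangle)\,dx\Big)^2 .
\]
This quantity is invariant under $GL_k$. If $a_i$ is the orthogonal projection of $e_i$ onto $H$, it is the square of the left side of \eqref{eq:main}.

Given a geometric datum, let $X$ have density proportional to $\prod_if(\langle a_i,x\rangle)$, and let $Y_i=\langle a_i,X\rangle$. All marginals of $X$ are even and log-concave, by Pr\'ekopa's theorem. If the $a_i$ are non-zero, the \emph{deficit} is
\[
\cD=\frac12\sum_ic_iu(r_i)-\frac12\log W(a).
\]

\begin{corollary}\label{cor:def}
Let $d(x)$ be associated with $h_i=\mu_{r_i}$, and let $D_i$ be the relative entropy of the law of $Y_i$ with respect to $\mu_{r_i}$. Then $\cD\ge\E R(d(X))$ and $\cD\ge\sum_ic_iD_i$.
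\end{corollary}

\begin{proof}
The function $\prod_i(\sqrt{c_i}\,\mu_{r_i}(\langle a_i,x\rangle))^{c_i}$ equals $e^{-\cD}$ times the density of $X$. Apply Proposition \ref{prop:rem} and Jensen's inequality, first with $h_i=\mu_{r_i}$, and then with $h_i$ the density of $Y_i$. The second bound is the entropic duality of \cite{CC}.
\end{proof}

\section{Existence and Structure of Maximizing Data}\label{sec:str}

\subsection{Existence and variational conditions}

Fix integers $k,m\ge1$. Rescaling the variable of $f$ does not affect \eqref{eq:main}, so we assume $V(1)=1/m$. By \eqref{eq:V},
\begin{equation}\label{eq:norm}
mV(y)\le|y|^p\ \text{ for }|y|\le1,\qquad mV(y)\ge|y|^p\ \text{ for }|y|\ge1 .
\end{equation}
Let $A+Br$ be the affine function that agrees with $u$ at $m$ and $m+1$, and put $\chi(r)=u(r)-A-Br$. By \eqref{eq:u} and \eqref{eq:norm},
\[
\Big(1-\frac2p\Big)\log\frac{m+1}m\le B\le\log\frac{m+1}m,\qquad e^A=m\Big(\int f^m\Big)^2e^{-mB}\ge\frac m6 .
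\]
For fixed $m$ and $p\to\infty$, we have $e^A\to4\alpha$, where $\alpha=m\,(m/(m+1))^m$.

The function $\chi$ is strictly concave and negative outside $[m,m+1]$. For $r=m+s$ with $0\le s\le1$, the convexity of $u-\log$ gives
\begin{equation}\label{eq:chi}
\chi(r)\le\log\frac{r}{m^{1-s}(m+1)^s}=\int_0^\infty\frac{s(1-s)\,dt}{(m+t)(r+t)(m+1+t)}\le\frac{s(1-s)}{2\,(m(m+1)r)^{2/3}} .
\end{equation}
In the last step we used that the denominator is at least $((m(m+1)r)^{1/3}+t)^3$.

We let the number of vectors vary, and consider
\[
\cE(a)=\log W(a)-kA-nB .
\]
Inequality \eqref{eq:main} says that $\cE\le0$. For a geometric datum of non-zero vectors,
\begin{equation}\label{eq:E}
\cE=\sum_ic_i\chi(r_i)-2\cD .
\end{equation}
Since $\cD\ge0$ and $u$ is concave and increasing, $\log W\le k\,u(n/k)$. So $\cE\to-\infty$ as $n\to\infty$. The geometric data of a given size form a compact set, and therefore $\cE$ attains its maximum over all data in $\R^k$.

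A geometric datum at which this happens is called a \emph{maximizer}. It satisfies $\cE\ge0$, because $m$ copies of a basis give $\cE=0$.

\begin{lemma}\label{lem:var}
Every maximizer has the following properties.
\begin{itemize}
\item[(a)] $\E[V'(Y_i)X]=a_i$, and $\E V(Y_i)\le c_i/p$.
\item[(b)] $1-c_i\le e^{-B}$ and $1+c_i\le e^{B+2c_i/p}$. In particular $m/2\le r_i\le3m$.
\item[(c)] $(1+c_i)(1-c_j)+P_{ij}^2\le e^{2/p}$.
\item[(d)] The projection of $X$ onto any $d$-dimensional subspace has density at most $e^{-dA/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The identity in (a) expresses that the derivative of $\log W$ in $a_i$ vanishes. The inequality follows from \eqref{eq:V}.

Deleting $a_i$ multiplies the determinant by $1-c_i$ and does not decrease the integral. Adding a copy of $a_i$ multiplies the determinant by $1+c_i$, and the integral by $\E e^{-V(Y_i)}\ge e^{-c_i/p}$. This proves the two inequalities in (b). They give $c_i\ge(1-2/p)/(m+1)$ and $(\log2-2/p)\,c_i\le1/m$, hence the bounds on $r_i$. Replacing $a_j$ by $a_i$ gives (c). If a modified family fails to span, the corresponding inequality is trivial.

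For (d), add $m$ copies of each of $Lv_1,\dots,Lv_d$, where $(v_j)$ is an orthonormal basis of the subspace, and let $L\to\infty$. The density $\varrho$ of the projection then satisfies $\varrho(0)^2e^{du(m)}\le e^{dmB}$, and $\varrho$ is largest at $0$.
\end{proof}

\subsection{A dimension-free bound for the deficit}

Let $z_i$ transport $\mu_{r_i}$ to $\gamma_1$. Put $g_i=\log(\sqrt{2/\pi}\,z_i')$ and $\delta_{ij}=\frac12\log(c_i/c_j)$. The arguments of $\Theta_\ell$ in $R(d(X))$ are
\[
U_{ij}=g_i(Y_i)-g_j(Y_j)+\delta_{ij}.
\]
Let $p\to\infty$. By \eqref{eq:norm} and Lemma \ref{lem:var}(b), $\mu_{r_i}$ tends in $L^1$ to the uniform density on $[-1,1]$. Also $r_iV$, and by convexity $r_iV'$, tend to $0$ locally uniformly in $(-1,1)$. Consequently
\begin{equation}\label{eq:g}
g_i\longrightarrow g:=(\erf^{-1})^2\quad\text{in }C^1_{\rm loc}(-1,1).
\end{equation}
All of this is uniform in $k$, $m$, $f$, the maximizer and the index.

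\begin{proposition}\label{prop:soft}
There are absolute constants $\kappa_0>0$ and $p_1$ such that, for $p\ge p_1$, every maximizer satisfies $\cD\ge\kappa_0\sum_{i,j}P_{ij}^2\sin^2\theta_{ij}$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:def},
\[
\sum_{i,j}P_{ij}^2\big(D_i+D_j+\E\,\Theta_1(|U_{ij}|)\big)\le4\cD .
\]
It suffices to bound each bracket below by an absolute multiple of $\sin^2\theta_{ij}$. We may assume that $\sin\theta_{ij}>0$, and that $D_i$ and $D_j$ are smaller than an absolute constant of our choice.

Fix a compact interval $J\subset(0,1)$ of length $|J|>0$ on which $g\ge2$, and let $J'=[-1+|J|/8,\,1-|J|/8]$. By Pinsker's inequality, for large $p$ the event $\{Y_i\in J,\ Y_j\in J'\}$ has probability at least $|J|/4$.

Since $|\delta_{ij}|\le\frac12\log6<0.9$, we have $g_i(y)+\delta_{ij}\ge1$ for $y\in J$ and large $p$. For such $y$ and for $t\le1/2$, the set
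\[
\{y'\in J':|g_i(y)+\delta_{ij}-g_j(y')|\le t\}
\]
is contained in $J'\cap\{g\ge1/4\}$. The latter consists of two intervals, on which $|g_j'|$ is bounded below by \eqref{eq:g}. So the set has length at most $Ct$, with $C$ absolute.

By Lemma \ref{lem:var}(b) and (d), the density of $(Y_i,Y_j)$ is at most $18/\sin\theta_{ij}$. Take $t$ to be a small absolute multiple of $\sin\theta_{ij}$. Then $|U_{ij}|>t$ with probability at least $|J|/8$, and $\Theta_1(t)\ge t^2/3$.
\end{proof}

\subsection{Limit configurations}

In this subsection $m$ is fixed. From now on, $o(1)$ denotes a quantity that tends to $0$ as $p\to\infty$ for fixed $m$, uniformly in $k$, $f$, the maximizer and the indices.

Write $i\sim j$ if $a_j=\pm a_i$. Let $n_i$ be the size of the class of $i$, and let $w_i=n_ic_i$, so that $w_i\le1$. Let $\nu_i$ be the probability measure obtained by weighting the law of $X$ by $V'(Y_i)_+$. It plays the role of the uniform measure on a facet.

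Consider a sequence of maximizers with $p\to\infty$, and in each of them a list $S$ of $N$ indices, with $N$ fixed. Write $Y_S=(Y_j)_{j\in S}$. We shall see that, along a subsequence:
\begin{itemize}
\item the numbers $n_i$ and the relation $\sim$ are constant on $S$;
\item the Gram matrix $(P_{ij})_{i,j\in S}$ converges;
\item the law of $Y_S$, and its law under each $\nu_l$ with $l\in S$, converge weakly.
\end{itemize}
We call the outcome a \emph{limit configuration}, and keep the same notation for it.

\begin{lemma}\label{lem:lim}
Such a subsequence exists, and every limit configuration has the following properties.
\begin{itemize}
\item[(i)] $m\le r_i\le m+1$ and $(1+c_i)(1-c_j)+P_{ij}^2\le1$.
\item[(ii)] The law of $Y_S$ is even, log-concave and carried by $[-1,1]^S$. If $v=\sum t_ja_j\ne0$, then $\sum t_jY_j$ has density at most $1/(2\sqrt\alpha\,|v|)$.
\item[(iii)] $\nu_l$ is carried by $\{y\in[-1,1]^S:y_l=1\}$, and $\int y_j\,d\nu_l=b_{lj}$.
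\item[(iv)] If $i\not\sim j$, then $a_i$ and $a_j$ are not parallel.
\item[(v)] If $S'\subset S$ consists of pairwise inequivalent indices, then for Borel $h\ge0$,
\[
\E h(Y_S)\ge\sum_{l\in S'}\frac{w_l}2\int\!\!\int_0^1t^{N-1}h(ty)\,dt\,d\nu_l(y).
\]
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1 (Concentration at the edge).} Before the limit, write the density of $Y_i$ as $e^{-n_iV}\psi$. By Pr\'ekopa's theorem $\psi$ is even and log-concave, so $\psi\le\psi(0)\le5$ by Lemma \ref{lem:var}. The probability measure $d\pi=n_iV'e^{-n_iV}dy$ on $(0,\infty)$ satisfies $\int|y-1|\,d\pi=o(1)$, by \eqref{eq:norm}. Lemma \ref{lem:var}(a) gives $2\int y\psi\,d\pi=w_i$. Therefore
\[
\widetilde w_i:=2n_i\E V'(Y_i)_+=2\int\psi\,d\pi=w_i+o(1),\qquad\int|Y_i-1|\,d\nu_i=o(1).
\]
For $\eps>0$ we also have $\mathbb P(|Y_i|>1+\eps)=o(1)$. Distinguishing which of $|Y_l|$ and $|Y_j|$ is larger, we get
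\[
\E\big[|V'(Y_l)Y_j|;\,|Y_j|>1+\eps\big]\le\sum_{i\in\{l,j\}}\E\big[Y_iV'(Y_i);\,|Y_i|>1+\eps\big]=o(1).
\]
This gives tightness, the statements on supports, and the uniform integrability of $Y_j$ under $\nu_l$. Now (i)--(iii) follow from Lemma \ref{lem:var}.

\textbf{Step 2 (Monotonicity along rays).} Let $E$ be the span of $(a_j)_{j\in S}$ before the limit, of dimension $d\le N$, and let $i\in S$. Write a point of $E$ with $\langle a_i,x\rangle>0$ as $yv$, where $\langle a_i,v\rangle=1$. The volume element is $y^{d-1}dy\,dv$.

The projection of $X$ onto $E$ has density $e^{-n_iV(y)}\Psi(yv)$, with $\Psi$ even and log-concave. Hence $\Psi(yv)\ge\int_y^\infty\Psi(y'v)\,d\pi(y')$. We insert this bound and substitute $y=ty'$, which gives
\begin{equation}\label{eq:ray}
\E h(Y_S)\ge\frac{\widetilde w_i}2\int Y_i\int_0^1t^{N-1}e^{-n_iV(tY_i)}h(tY_S)\,dt\,d\nu_i .
\end{equation}
For bounded continuous $h\ge0$, Step 1 allows us to pass to the limit. This proves (v) when $S'$ has one element.

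\textbf{Step 3 (Separation).} Suppose that $i\not\sim j$ and that $a_i,a_j$ are parallel in the limit. Then $b_{ij}b_{ji}=1$, and (iii) forces $|b_{ij}|=1$. After a change of sign, $\eps=|a_i-a_j|$ is positive along the sequence and tends to $0$.

Let $Z=(Y_i-Y_j)/\eps$. By Lemma \ref{lem:var}(a) and the monotonicity of $V'$,
\begin{equation}\label{eq:mono}
\eps=\E\big[\,|V'(Y_i)-V'(Y_j)|\,|Z|\,\big].
\end{equation}
By Lemma \ref{lem:var}(d), $Z$ has bounded density. Apply \eqref{eq:ray} to the pair $\{i,j\}$ and to the indicator of $\{|Z|\le\eta\}$. For a small fixed $\eta>0$ and large $p$, we obtain $\nu_i(|Z|>\eta,\ Y_i\le2)\ge1/2$.

On this event, either $Y_j\le(1-\eps\eta/2)Y_i$ or $Y_j\ge(1+\eps\eta/2)Y_i$. By \eqref{eq:V}, it follows that
\[
|V'(Y_i)-V'(Y_j)|\ge c\min(1,p\eps)\,V'(Y_i),
\]
with $c>0$ depending only on $\eta$. Then \eqref{eq:mono} gives $\eps\ge c'\min(1,p\eps)$ with $c'>0$ fixed. This is impossible when $\eps\to0$ and $p\to\infty$, so (iv) holds.

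Finally, the cones over the supports of $\nu_l$ and $\nu_{l'}$ meet only inside $\{y_l=y_{l'}\}$. For $l\not\sim l'$ this hyperplane is null for the law of $Y_S$, by (ii) and (iv). So the bounds of Step 2 can be added, which proves (v).
\end{proof}

\section{Optimizers of the Regularized Inequality}\label{sec:opt}

We say that a maximizer \emph{splits} if $P_{ij}=0$ whenever $i\not\sim j$. We prove that maximizers split for large $p$, treating separately large $m$, $m=1$, and the remaining values.

\subsection{Large blocks}

\begin{proposition}\label{prop:large}
If $p\ge p_1$ and $m>m_0:=3/(2\kappa_0)$, every maximizer splits.
\end{proposition}

\begin{proof}
Let $\bar r_i=\sum_j(P_{ij}^2/c_i)\,r_j=\sum_j\cos^2\theta_{ij}$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\sum_jc_j\chi(r_j)=\sum_{i,j}P_{ij}^2\,\chi(r_j)\le\sum_ic_i\chi(\bar r_i).
\end{equation}
By \eqref{eq:chi},
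\[
\chi(\bar r_i)\le\frac{\dist(\bar r_i,\mathbb Z)}{2m^2}\le\frac1{m^2}\sum_j\cos^2\theta_{ij}\sin^2\theta_{ij}.
\]
Moreover $c_i\cos^2\theta_{ij}=r_jP_{ij}^2\le3mP_{ij}^2$. So \eqref{eq:E} and Proposition \ref{prop:soft} give
\[
0\le\cE\le\Big(\frac3m-2\kappa_0\Big)\sum_{i,j}P_{ij}^2\sin^2\theta_{ij}.
\]
Hence any two of the vectors are orthogonal or parallel. The $\bar r_i$ are then integers, so $\chi(\bar r_i)\le0$. Since $\cE\ge0$, equality holds in \eqref{eq:jensen}. By strict concavity, parallel vectors have the same length.
\end{proof}

\subsection{Blocks of size one or two}

We use Ball's integral inequality \cite{Ba86}: for $q\ge2$,
\begin{equation}\label{eq:ball}
\Lambda(q):=q\Big(\int_\R\Big|\frac{\sin\pi t}{\pi t}\Big|^qdt\Big)^2\le2,\qquad\text{with equality only for }q=2 .
\end{equation}
The function $\Lambda$ is continuous on $[3/2,\infty]$, with $\Lambda(\infty)=6/\pi<2$.

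\begin{proposition}\label{prop:one}
If $m=1$ and $p$ is large enough, every maximizer splits.
\end{proposition}

\begin{proof}
Here $B=\log2+o(1)$ and $c_i\ge\frac12-o(1)$. So each class $F$ has size $n_F\le2$. We write $a_F$ for one of its vectors and $w_F=n_F|a_F|^2$.

Let $\eps\in(0,1/4]$, to be chosen below. Call $F$ \emph{critical} if $n_F=1$ and $w_F\le\frac12+\eps$. Let $N_0$ be the number of critical classes, and let $\Sigma$ be the sum of $1-w_F$ over the other classes.

\textbf{Step 1 (The transport bound).} By Lemma \ref{lem:lim}(iv), for large $p$ the numbers $\sin\theta_{ij}$ with $i\not\sim j$ are bounded below by an absolute constant. A critical index has $\sum_{j\ne i}P_{ij}^2=c_i(1-c_i)\ge3/16$. So Proposition \ref{prop:soft} gives $\cD\ge\kappa_1N_0$, with an absolute constant $\kappa_1\in(0,1/2]$.

By \eqref{eq:chi}, $\chi(r)\le\frac12(r-1)(2-r)$ on $[1,2]$. The contribution of a class to $\sum c_i\chi(r_i)$ is thus at most $2\eps$ if it is critical, and at most $(1-w_F)/2$ if it is any other singleton. It is at most $0$ if $n_F=2$, because then $r_i\ge2$. With $\eps=\kappa_1/2$, identity \eqref{eq:E} gives
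\begin{equation}\label{eq:one1}
0\le\cE\le-\kappa_1N_0+\Sigma/2 .
\end{equation}

\textbf{Step 2 (The Fourier bound).} We follow \cite{Ba89}. The map $x\mapsto(\sqrt{n_F}\langle a_F,x\rangle)_F$ is an isometry onto a subspace $H'$. With $h_F(y)=f(y/\sqrt{n_F})^{n_F}$, Fourier inversion gives
\[
\sqrt W=\int_{H'}\prod_Fh_F(y_F)\,dy=\int_{H'^\perp}\prod_F\widehat{h_F}(t_F)\,dt ;
\]
the estimate below shows that the last integral converges absolutely. The projection of the basis vector $e_F$ onto $H'^\perp$ has squared length $1-w_F=:1/q_F$, and $q_F\in[3/2,\infty]$.

Let $h_F^0$ be the dilate of $h_F$ with integral $1$, and set $\Lambda_F=q_F(\int|\widehat{h^0_F}|^{q_F})^2$. Since $\int h_F=M_{n_F}$, Theorem \ref{thm:BL} on $H'^\perp$ yields
\[
\log W\le\sum_F\big[w_Fu(n_F)+(1-w_F)\log\Lambda_F\big],
\]
where the last term is $0$ if $w_F=1$. As $u(n_F)=A+n_FB$, this means
\[
\cE\le\sum_F(1-w_F)(\log\Lambda_F-n_FB).
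\]

We claim that $\Lambda_F=\Lambda(q_F)+o(1)$. By \eqref{eq:norm}, $\widehat{h^0_F}$ tends to $\sin(\pi t)/(\pi t)$ uniformly, together with its first two derivatives. Also $|\widehat{h_F^0}(t)|\le\min(1,1/(\pi|t|))$, since $h^0_F$ has total variation $2$. Along a sequence with $q_F$ bounded, the claim follows by dominated convergence. Along a sequence with $q_F\to\infty$, Laplace's method gives $\Lambda_F\to6/\pi$.

By \eqref{eq:ball}, the factor $\log\Lambda_F-n_FB$ is therefore at most $o(1)$ for critical classes, where $q_F\ge2-o(1)$. The other classes have $w_F>\frac12+\eps$, so for large $p$ the factor is at most $-\kappa_2$, with $\kappa_2>0$ absolute. Thus
\begin{equation}\label{eq:one2}
0\le\cE\le o(1)N_0-\kappa_2\Sigma .
\end{equation}

For large $p$, \eqref{eq:one1} and \eqref{eq:one2} force $N_0=\Sigma=0$. So $w_i=1$ for all $i$, and $\sum_{j\not\sim i}P_{ij}^2=c_i(1-w_i)=0$.
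\end{proof}

\subsection{The remaining block sizes}

Let $m\ge2$ be fixed. Here the constant $\kappa_0$ is too small, and we must estimate the remainder numerically. In a limit configuration, Lemma \ref{lem:lim}(i), used for $(i,j)$ and for $(j,i)$, gives
\begin{equation}\label{eq:ratio}
-\frac{1-x_{ij}}{r_i+1}\le\frac{c_j}{c_i}-1\le\frac{1-x_{ij}}{r_i-1}.
\end{equation}
Let $h_{ij}=(c_j-x_{ij}c_i)^{1/2}$ be the distance from $a_j$ to the line $\R a_i$. Put
\[
\xi(r)=\frac{4\tau}{(1+\tau)^2},\qquad\text{where }\tau=\frac{\alpha}{r^3}.
\]
For $r\ge m$ we have $\tau\le1/9$, and $\xi$ is decreasing. The functions $\omega_1,\omega_2$ below are defined in \eqref{eq:omega}.

\begin{lemma}\label{lem:pair}
Let $i\not\sim j$ in a limit configuration, and let $\varrho$ be the upper semicontinuous log-concave density of $(Y_i,Y_j)$. Then:
\begin{itemize}
\item[(a)] $\varrho(y,y')\le1/(4\sqrt\alpha\,h_{ij}|y|)$;
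\item[(b)] $1-x_{ij}\ge\xi(r_i)$;
\item[(c)] $\E\,\Theta_\ell(g(Y_i)-g(Y_j)+\delta)\ge w_i\,\omega_\ell(x_{ij},\delta)$ for $\delta\in\R$ and $\ell=1,2$.
\end{itemize}
\end{lemma}

\begin{proof}
The density exists by Lemma \ref{lem:lim}(ii) and (iv), and it decreases along rays. The density of $Y_j-(y'/y)Y_i$ at $0$ equals $\int\varrho(t,ty'/y)\,dt\ge2|y|\varrho(y,y')$. It is also at most $1/(2\sqrt\alpha\,h_{ij})$. This proves (a).

Apply Lemma \ref{lem:lim}(v) with $S=\{i,j\}$ and $S'=\{i\}$. It shows that the law of $y_j$ under $\nu_i$ has a density $\varphi$ with $\varphi(y)\le(2/w_i)\varrho(t,ty)$ for almost every $t\in(0,1)$ and $y$. Letting $t\to1$, we get
\begin{equation}\label{eq:trace}
\varphi(y)\le\frac2{w_i}\,\varrho(1,y)\le\frac1{2w_i\sqrt\alpha\,h_{ij}} .
\end{equation}
As $\varphi$ lives on $[-1,1]$ and has mean $b_{ij}$, this forces $1-|b_{ij}|\ge c_i\sqrt\alpha\,h_{ij}$.

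Let $\tau=\alpha c_i^3$ and $q=c_j/c_i$. If $q\ge1$, then $h_{ij}^2\ge c_i(1-x_{ij})$, and we obtain $|b_{ij}|\le(1-\tau)/(1+\tau)$. If $q<1$, we apply this to the pair $(j,i)$:
\[
|b_{ij}|=q\,|b_{ji}|\le q\,\frac{1-\tau q^3}{1+\tau q^3}\le\frac{1-\tau}{1+\tau}.
\]
The last step holds because the middle expression increases in $q\in(0,1]$ when $\tau\le1/9$. This proves (b).

For (c), slide an interval of mass $1$ for the measure $(2/w_i)\varrho(1,y)\,dy$ from left to right. Its mean varies continuously. By \eqref{eq:trace}, it starts at a value at most $b_{ij}$ and ends at a value at least $b_{ij}$. So there is a log-concave probability density $\varphi_*\le(2/w_i)\varrho(1,\cdot)$ with mean $b_{ij}$. Since $\varrho$ is even and $\varrho(t,ty)\ge\varrho(1,y)$, the expectation in (c) is at least
\[
w_i\int_0^1t\int\Theta_\ell\big(g(t)-g(ty)+\delta\big)\,\varphi_*(y)\,dy\,dt .
\]
We conclude by Lemma \ref{lem:omega}(a).
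\end{proof}

For $m\ge11$ the separation in (b) is too weak. We complement it by a bound for a whole cluster.

\begin{lemma}\label{lem:cluster}
Let $m\ge11$. Consider a limit configuration on a set $S$ of $N=m-1$ indices which contains the class of $i$, with $n_i\le2$. Then
\[
\sigma:=\sum_{j\in S}(1-x_{ij})>\frac{N-n_i}{10N}.
\]
\end{lemma}

\begin{proof}
Suppose not, so that $\sigma<1/10$. Choose signs so that $b_{ij}>0$ for $j\in S$. Write $c=c_i$, $r=r_i$, $\nu=\sum_{l\in S}c_l\nu_l$ and $C=\sum_{l\in S}c_l$. By \eqref{eq:ratio},
\[
0.999\,cN\le C\le c\,(N+\sigma/10).
\]
For $j\in S$, define $e_j\ge0$ by
\[
Ce_j=\int(2-y_i-y_j)\,d\nu=\sum_{l\in S}(2c_l-P_{li}-P_{lj}).
\]

\textbf{Step 1 (Upper bound).} Let $\sigma'=\sum_l(1-b_{il})\le\sigma/(1+\sqrt{0.9})$. Then $\sum_lP_{li}=c(N-\sigma')$, and hence $|\sum_la_l|^2\ge c(N-\sigma')^2$. Summing over $j$ gives
\begin{equation}\label{eq:cl1}
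C\sum_{j\in S}e_j\le cN\,(3\sigma'+\sigma/5)\le1.74\,cN\sigma .
\end{equation}

\textbf{Step 2 (Lower bound).} We show that $e_j\ge1/(5.6N)$ when $j\not\sim i$. Suppose that $e=e_j$ is smaller. Note that $e>0$, since $b_{ij}<1$.

Let $h=(3e-2+y_i+y_j)_+$. On its support $y_i\ge1-3e$, so Lemma \ref{lem:pair}(a) gives
\[
\E h\le\frac{(3e)^3}{6}\cdot\frac1{4\sqrt\alpha\,h_{ij}(1-3e)} .
\]
On the other hand, Lemma \ref{lem:lim}(v) and Jensen's inequality give
\[
\E h\ge\frac C2\int_0^e(1-v)^{N-1}\,2(e-v)\,dv\ge\frac{Ce^2}2\Big(1-\frac{(N-1)e}3\Big).
\]
Since $N\ge10$, we have $(N+8)e/3\le0.6/5.6$. Comparing the two bounds, we find
\[
e\ge\frac49\,C\sqrt\alpha\,h_{ij}\Big(1-\frac{(N+8)e}3\Big)\ge\frac49\,C\sqrt\alpha\,h_{ij}\cdot\frac5{5.6}.
\]
By \eqref{eq:ratio} and Lemma \ref{lem:pair}(b), $h_{ij}^2\ge c\,\xi(r)\,r/(r+1)$. Here $r\ge11$ and $\tau\le1/242$, so $\sqrt\alpha\,h_{ij}\ge1.9\,\alpha c^2$. Moreover $\alpha c\ge(11/12)^{12}>0.35$ and $cN\ge5/6$. Hence $\frac49C\sqrt\alpha\,h_{ij}\ge1/(5N)$, and $e\ge1/(5.6N)$, a contradiction.

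Together with \eqref{eq:cl1}, Step 2 gives
\[
\sigma\ge\frac{0.999\,(N-n_i)}{1.74\cdot5.6\,N}>\frac{N-n_i}{10N},
\]
contrary to our assumption.
\end{proof}

\begin{proposition}\label{prop:mid}
If $m\ge2$ and $p$ is large enough in terms of $m$, every maximizer splits.
\end{proposition}

\begin{proof}
\textbf{Step 1 (Back to finite $p$).} Every sequence of maximizers with marked indices has a limit configuration. So, for $i\not\sim j$, the bounds \eqref{eq:ratio} and Lemma \ref{lem:pair}(b) hold for maximizers up to $o(1)$. Likewise, the strict inequality of Lemma \ref{lem:cluster} holds for large $p$.

By \eqref{eq:g} and $\Theta_\ell\ge0$, the lower limit of $\E\,\Theta_\ell(U_{ij})$ is at least the expectation in Lemma \ref{lem:pair}(c). The pairs $(x_{ij},\delta_{ij})$ stay in a compact set on which $\omega_\ell$ is continuous and positive. Therefore
\[
\E\,\Theta_\ell(U_{ij})\ge(1-o(1))\,w_i\,\omega_\ell(x_{ij},\delta_{ij}).
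\]
The error is multiplicative, so we can sum over any number of pairs. By Corollary \ref{cor:def},
\begin{equation}\label{eq:mid1}
\cD\ge(1-o(1))\sum_{i\not\sim j}n_iG_{ij}(\delta_{ij}),\qquad G_{ij}(\delta)=c_iP_{ij}^2\,\omega_1(x_{ij},\delta)+P_{ij}^4\,\omega_2(x_{ij},\delta).
\end{equation}

\textbf{Step 2 (Removing the shifts).} If $c_i\ge c_j$, then $\delta_{ij}\ge0$ and $x_{ij}\le x_{ji}$. So $G_{ij}'(0)\ge G_{ji}'(0)$ by Lemma \ref{lem:omega}(b), and convexity gives
\begin{equation}\label{eq:mid2}
G_{ij}(\delta_{ij})+G_{ji}(\delta_{ji})\ge G_{ij}(0)+G_{ji}(0).
\end{equation}

Now let $n_i\ge2$ and $r_i=m+s$ with $0<s<1$. By \eqref{eq:ratio},
\[
\frac{(c_j/c_i-1)_+}{1-x_{ij}}\le\frac1{r_i-1}+o(1).
\]
If $m=2$ and $s\le1/2$, the left side is at most $\frac12+o(1)$, because then $x_{ij}\le s$ and $c_j/c_i\le\frac54+o(1)$. So Lemma \ref{lem:omega}(c) gives $G_{ij}(\delta_{ij})\ge\rho_i\,G_{ij}(0)$ for large $p$. Here $\rho_i=0.67$ if $m=2$ and $s>1/2$, and $\rho_i=0.73$ otherwise. For all other indices we put $\rho_i=0$.

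By Lemma \ref{lem:omega}(d), $G_{ij}(0)\ge c_i^3\,\Omega_{r_i}(x_{ij})$, with $\Omega_r$ as in \eqref{eq:Om}. Write $n_i=1+(n_i-1)$ in \eqref{eq:mid1}, and use \eqref{eq:mid2} for the first part. We obtain
\[
\cD\ge(1-o(1))\sum_ic_i^3\,\Gamma_i,\qquad\Gamma_i=\big(1+(n_i-1)\rho_i\big)\sum_j\Omega_{r_i}(x_{ij}).
\]

\textbf{Step 3 (Paying for the rounding error).} If $r_i\notin(m,m+1)$, then $\chi(r_i)\le0$. If $r_i=m+s$ with $0<s<1$, then \eqref{eq:chi} reads $c_i\chi(r_i)\le2c_i^3L(s)$, with $L$ as in \eqref{eq:Om}.

In the second case, the numbers $(x_{ij})_j$ satisfy the hypotheses of Lemma \ref{lem:arith} with $n_0=n_i$, for large $p$. For $m\ge11$ this is Lemma \ref{lem:cluster}. For $m\le10$ it follows from Lemma \ref{lem:pair}(b) and these strict inequalities:
\begin{itemize}
\item for $m=2$: $\xi(8/3)>0.171$, $\xi(11/4)>0.1572$, $\xi(14/5)>0.149$ and $\xi(3)>0.123$;
\item for $m=3$: $\xi(4)>0.076$; for $m=4$: $\xi(5)>0.051$;
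\item for $5\le m\le10$: $(m-1)\,\xi(m+1)>0.102$. Here we use $\alpha\ge0.385\,m$, $\tau\le0.01$ and $m(m-1)/(m+1)^3\ge90/1331$.
\end{itemize}
Thus $\Gamma_i\ge(1+\eta)L(s)$, with $\eta=\eta(m)>0$. By \eqref{eq:E},
\[
0\le\cE\le2\Big(\frac1{1+\eta}-1+o(1)\Big)\sum_ic_i^3\,\Gamma_i .
\]
For large $p$, all the $\Gamma_i$ must vanish. As $x_{ij}<1$ for $i\not\sim j$, this means that $x_{ij}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p_0$ be the largest of $100$, $p_1$, and the finitely many thresholds given by Propositions \ref{prop:one} and \ref{prop:mid} for $m\le m_0$. Let $p\ge p_0$ and let $f$ be regular.

Every maximizer splits, so it consists of $k$ mutually orthogonal classes, and $r_i=n_i$. By \eqref{eq:E},
\[
0\le\cE\le\sum_ic_i\chi(n_i)\le0 .
\]
So the maximum of $\cE$ is $0$, and all classes of a maximizer have size $m$ or $m+1$. This proves \eqref{eq:main}. If $H$ gives equality, its datum is a maximizer, and $H$ is balanced. Conversely, for balanced $H$ the integral factorizes and equals $\prod_jM_{|I_j|}$.

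A general $\Phi$ is an almost everywhere limit of regular ones that share a lower bound $ct-C$ with $c>0$. So \eqref{eq:main} extends by dominated convergence.
\end{proof}

\section{Some Applications}\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:lp}]
Take $f(y)=e^{-|y|^p}$, so that $M_r=r^{1/2-1/p}M_1$. The left side of \eqref{eq:main} is $\Gamma(1+k/p)\vol_k(B_p^n\cap H)$, and $M_1^k=\Gamma(1+k/p)\vol_k(B_p^k)$.
\end{proof}

Since $d\le2^{d-1}$ for every positive integer $d$, we obtain the $\ell_p$ version of Ball's bound in terms of the codimension. For $k=n-1$ it is the inequality of \cite{ENT}.

\begin{corollary}
For $p\ge p_0$ and every $k$-dimensional subspace $H\subset\R^n$,
\[
\vol_k(B_p^n\cap H)\le2^{(n-k)(\frac12-\frac1p)}\vol_k(B_p^k).
\]
This is sharp whenever $k\ge n/2$.
\end{corollary}

The inputs need not be equal, even or log-concave.

\begin{corollary}
Let $f,n,k,m,l$ be as in Theorem \ref{thm:main}. Let $f_1,\dots,f_n\ge0$ be Borel functions whose symmetric decreasing rearrangements are at most $f$. Let $H$ be a $k$-dimensional affine subspace on which no coordinate is constant. Then $\int_H\prod_if_i(x_i)\,dx\le M_m^{k-l}M_{m+1}^l$.
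\end{corollary}

\begin{proof}
By the rearrangement inequality of Rogers and Brascamp--Lieb--Luttinger \cite{BLL}, the integral does not decrease if $H$ is translated to the origin and each $f_i$ is replaced by its rearrangement.
\end{proof}

For $f=\mathbf 1_{[-1/2,1/2]}$, the right side is $(m^{k-l}(m+1)^l)^{1/2}$. This is the bound of \cite{Ba89,IT,Ky} for sections of the unit cube.

\appendix
\section{Two elementary lemmas}

For $0\le x<1$, $\delta\in\R$ and $\ell=1,2$, set
\begin{equation}\label{eq:omega}
\zeta=\frac{1+x}{3-x},\qquad T_x(v)=\frac{1-\zeta}{e^v-\zeta^2},\qquad\omega_\ell(x,\delta)=-\frac12\int_0^\infty\Theta_\ell\Big(\frac\pi4v+\delta\Big)T_x'(v)\,dv .
\end{equation}

\begin{lemma}\label{lem:omega}
\begin{itemize}
\item[(a)] If $Y$ has a log-concave density on $[-1,1]$ and $(\E Y)^2=x$, then
\[
\int_0^1t\,\E\,\Theta_\ell\big(g(t)-g(tY)+\delta\big)\,dt\ge\omega_\ell(x,\delta).
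\]
\item[(b)] $\omega_\ell$ is convex in $\delta$, and $\partial_\delta\omega_\ell(x,0)$ is non-negative and non-increasing in $x$.
\item[(c)] For $q>0$, $\ \omega_\ell(x,-\frac12\log q)\ge\omega_\ell(x,0)\big(1+\frac9{4\pi}\frac{(q-1)_+}{1-x}\big)^{-1}$.
\item[(d)] $\omega_1(x,0)\ge\frac{1-x}{9-5x}$ and $\omega_2(x,0)\ge\frac12\cdot\frac{1-x}{9-5x}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $y=\erf z$ with $z>0$. A classical formula for $\erf^2$ and Chebyshev's integral inequality give
\[
e^{z^2}(1-y^2)=\int_0^1e^{-z^2v^2}\frac{4\,dv}{\pi(1+v^2)}\ge\int_0^1e^{-z^2v^2}dv=\frac{\sqrt\pi\,y}{2z}.
\]
As $g'(y)=\sqrt\pi\,ze^{z^2}$, this says that $g'(y)\ge\frac\pi2\,y/(1-y^2)$. Hence
\[
g(t)-g(tY)\ge\frac\pi4\,Q,\qquad Q=\log\frac{1-t^2Y^2}{1-t^2}.
\]
If $t$ has density $2t$ and is independent of $Y$, then $\mathbb P(Q>v)=\E[(1-Y^2)/(e^v-Y^2)]$. It suffices to show that this is at least $T_x(v)$.

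The function under the expectation is concave in $Y$. Consider the density proportional to $e^{\lambda y}$ on $[-1,1]$ that has the same mean $b$ as $Y$. By log-concavity, the set where the density of $Y$ exceeds it is an interval. So replacing $Y$ by this exponential law does not increase the expectation of a concave function. By symmetry and continuity, we may assume $\lambda>0$.

Let $U=1-Y^2$ and $\bar U=\E U$. Integration by parts gives $\bar U=2b/\lambda$ and $\E U^2=\bar U^2(2-3\bar U)/x$. By the Cauchy--Schwarz inequality,
\[
\E\frac U{e^v-1+U}\ge\Big(\frac{e^v-1}{\bar U}+\frac{2-3\bar U}x\Big)^{-1}.
\]
The right side increases with $\bar U$, and it equals $T_x(v)$ when $\bar U=1-\zeta=2(1-x)/(3-x)$. So we need $\lambda\le K(b):=b(3-b^2)/(1-b^2)$; this function is Cohen's approximant \cite{Co}.

We have $db/d\lambda=1-x-2b/\lambda$. Wherever $K(b)\le\lambda$, this is at least $(1-x)^2/(3-x)$, so that $dK(b)/d\lambda\ge(3+x^2)/(3-x)>1$. Since $K(b)-\lambda$ vanishes at $\lambda=0$, it never becomes negative.

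(b) The function $\Theta_\ell'$ is non-negative and non-decreasing, and $T_x(v)$ decreases in $x$.

(c) We may assume $q>1$. With $v_0=\frac2\pi\log q$, integration by parts gives
\[
\omega_\ell\Big(x,-\frac12\log q\Big)=\frac\pi8\int_0^\infty\Theta_\ell'\Big(\frac\pi4v\Big)\,T_x(v+v_0)\,dv .
\]
Now $T_x(v+v_0)/T_x(v)\ge(1-\zeta^2)/(e^{v_0}-\zeta^2)$. The claim follows from $e^{v_0}-1\le\frac2\pi(q-1)$ and $1-\zeta^2\ge\frac89(1-x)$.

(d) Let $\vartheta=\pi/4$. Then $\omega_\ell(x,0)=\frac\vartheta2(1-\zeta)\int_0^1(1-z^\vartheta)^\ell(1-\zeta^2z)^{-1}dz$. Expanding in $\zeta$, we get
\begin{align*}
\frac{\omega_1(x,0)}{1-\zeta}&=\sum_{j\ge1}\frac{\vartheta^2\zeta^{2j-2}}{2j(j+\vartheta)}\ge0.172+0.055\,\zeta^2+0.027\,\zeta^4,\\
\frac{\omega_2(x,0)}{1-\zeta}&=\sum_{j\ge1}\frac{\vartheta^3\zeta^{2j-2}}{j(j+\vartheta)(j+2\vartheta)}\ge0.105+0.024\,\zeta^2 .
\end{align*}
Also $(1-x)/(9-5x)=(1-\zeta)/(7-3\zeta)$. Multiply the two polynomials by $7-3\zeta$. The first product is convex on $[0,1]$, with value $1.0039\ldots$ and slope $0.0043\ldots$ at $\zeta=0.8$, so it exceeds $1$. The second product is decreasing, and it equals $0.516$ at $\zeta=1$.
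\end{proof}

For an integer $m\ge2$ and $r=m+s$, define
\begin{equation}\label{eq:Om}
\Omega(x)=\frac{x(1-x)}{9-5x},\qquad\Omega_r(x)=\Big(1+\frac x{2r}\Big)\Omega(x),\qquad L(s)=\frac{s(1-s)}4\Big(\frac{r^2}{m(m+1)}\Big)^{2/3}.
\end{equation}

\begin{lemma}\label{lem:arith}
For every $m\ge2$ there is $\eta>0$ with the following property. Let $0<s<1$, and let $1=x_1=\dots=x_{n_0}>x_{n_0+1}\ge\dots\ge0$ be finitely many numbers with sum $r=m+s$.
\begin{itemize}
\item If $m\le10$, assume that $x_j\le1-\xi$ for $j>n_0$. For $m=2$, $\xi$ is $\frac16$, $0.157$, $0.14$ or $0.12$, according as $s$ lies in $(0,\frac23]$, $(\frac23,\frac34]$, $(\frac34,\frac45]$ or $(\frac45,1)$. It is $0.075$ for $m=3$, $0.05$ for $m=4$, and $\frac1{10(m-1)}$ for $5\le m\le10$.
\item If $m\ge11$ and $n_0\le2$, assume that $\sum_{j\le m-1}(1-x_j)\ge\frac{m-1-n_0}{10(m-1)}$.
\end{itemize}
Let $\rho=0.67$ if $m=2$ and $s>\frac12$, and $\rho=0.73$ otherwise. Then
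\[
\Gamma:=\big(1+(n_0-1)\rho\big)\sum_j\Omega_r(x_j)\ge(1+\eta)L(s).
\]
\end{lemma}

\begin{proof}
We have $\Omega''=-72/(9-5x)^3$ and $\Omega'\le1/9$, so $\Omega$ and $\Omega_r$ are concave on $[0,1]$. The maximum of $\Omega$ is $\Omega(0.6)=1/25$. By Karamata's inequality, $\sum\Omega_r(x_j)$ does not increase when $(x_j)$ is replaced by a sequence that majorizes it. In particular $\sum\Omega_r(x_j)\ge\Omega_r(s)$. We shall also use
\begin{equation}\label{eq:L}
4L(s)\le s(1-s)\Big(1+\frac23\cdot\frac{2s-1+s^2/m}{m+1}\Big).
\end{equation}
In each case below, either $\Gamma/L-1$ or $\Gamma-L$ is bounded below by a positive constant. This gives $\eta$.

\textbf{Case 1 ($n_0=m=2$).} By convexity, $L(s)/(s(1-s))\le0.191+0.137s$. For $s\le\frac12$,
\[
\frac{\Gamma}{s(1-s)}\ge\frac{1.73\,(1+s/5)}{9-5s}\ge0.192+0.145s .
\]
For $s>\frac12$, the same quotient is at least $1.67\cdot1.1/(9-5s)\ge0.28+0.2(s-\frac12)$.

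\textbf{Case 2 ($n_0\ge2$, $m\ge3$).} By \eqref{eq:L}, $L(s)/(s(1-s))\le\frac14+\frac s{18}$. If $n_0\ge3$, then $\Gamma/(s(1-s))\ge2.46/(9-5s)\ge0.27+0.15s$. If $n_0=2$ and $s\ge0.6$, this quotient is at least $1.73/(9-5s)\ge0.288+0.24(s-0.6)$.

Let $n_0=2$ and $s<0.6$. The hypotheses give $\sum_{j\le m}(1-x_j)\ge0.075$. So $(x_j)$ is majorized by $(1,\dots,1,0.925,s+0.075)$. Since $\Omega(s+0.075)\ge s(1-s)/9$, we get $\Gamma\ge0.027+0.192\,s(1-s)$. On the other hand, $L(s)\le0.023+0.192\,s(1-s)$.

\textbf{Case 3 ($n_0=1$, $m\ge3$).} We first construct numbers $\sigma\ge\frac1{10}$ and $\xi$, and $1=\tilde x_1\ge\dots\ge\tilde x_m=1-\xi$, such that $\tilde x_j\ge x_j$ and $\sum_{j\le m}(1-\tilde x_j)=\sigma$.
\begin{itemize}
\item For $m\le10$, take $\tilde x_2=\dots=\tilde x_m=1-\xi$. Then $\sigma=0.15$ for $m=3,4$, and $\sigma=0.1$ otherwise.
\item For $m\ge11$, shrink the numbers $1-x_j$, $j\le m-1$, by a common factor until their sum is $\sigma_1=\frac{m-2}{10(m-1)}\ge0.09$. This defines $\tilde x_1,\dots,\tilde x_{m-1}$, and we put $\tilde x_m=\tilde x_{m-1}=1-\xi$. Then $\frac{\sigma_1}{m-2}\le\xi\le\sigma_1$, and $\sigma=\sigma_1+\xi\ge\frac1{10}$.
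\end{itemize}
Let $y=\min(s+\sigma,1-\xi)$ and $t=y-\sigma$. Either $t=s$, or $0.7\le t<s$. The sequence $(\tilde x_1,\dots,\tilde x_m,y,s-t)$ majorizes $(x_j)$, and $\Omega(1-v)/v$ decreases in $v$. Therefore
\begin{equation}\label{eq:G}
\Gamma\ge\Big(1+\frac y{2r}\Big)\Big(\sigma\,\frac{1-\xi}{4+5\xi}+\Omega(y)\Big)=\frac14\Big(1+\frac y{2r}\Big)\big(t(1-t)+\Del\big),
\end{equation}
where
\begin{equation}\label{eq:Delta}
\Del=(1-y)\big(2\sigma-5\Omega(y)\big)+\sigma^2-\frac{9\sigma\xi}{4+5\xi}.
\end{equation}
Since $5\Omega\le\frac15\le2\sigma$, $1-y\ge\xi$ and $\xi(1-10\xi)\le\frac1{40}$, we have $\Del\ge\sigma^2-\xi/5-\sigma/160$. This lower bound exceeds $0.0065$ for $m=3,4$, and $0.0043$ for $5\le m\le10$. It exceeds $0.007$ for $m\ge11$, where $\xi\le\sigma-0.09$. So $\Del\ge0.025/(m+1)$ in all cases.

The right side of \eqref{eq:L} decreases on $[0.7,1]$, so we may evaluate it at $t$ instead of $s$. Using $y\ge t+0.1$, we find
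\[
4\Gamma-4L(s)\ge\Del-\frac{t(1-t)}{m+1}\Big(\frac56t+\frac29t^2-\frac{43}{60}\Big).
\]
By convexity, the last bracket is at most $1.25\,(t-0.72)_+$. So the subtracted term is at most $0.0245/(m+1)$.

\textbf{Case 4 ($n_0=1$, $m=2$).} If $s\le\frac23$, then \eqref{eq:G} and \eqref{eq:Delta} hold with $\sigma=\xi=\frac16$, $t=s$ and $y=s+\frac16\le\frac56$. Thus
\[
\Del=(1-y)\Big(\frac13-5\Omega(y)\Big)-\frac{25}{1044}\ge0.002,
\]
as one sees from $5\Omega(y)\le0.2$ for $y\le0.8$ and $5\Omega(y)\le0.16$ for $y\ge0.8$. By \eqref{eq:L}, $4L(s)\le s(1-s)(1+y/6)$ in this range. So $4\Gamma-4L(s)\ge0.002$.

If $s>\frac23$, the same majorization applies with $y=\min(s+\xi,1-\xi)\ge0.8$. As $\Omega_r$ decreases on $[0.8,1]$, it gives $\Gamma\ge2\Omega_r(1-\xi)\ge2.28\,\Omega(1-\xi)$. For $\xi=0.157$, $0.14$ and $0.12$, this exceeds $0.063$, $0.058$ and $0.052$ respectively. Finally, $L$ decreases on $[\frac23,1]$, and $L(\frac23)<0.0623$, $L(\frac34)<0.055$ and $L(\frac45)<0.048$.
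\end{proof}

\end{document}
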